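\documentclass[12pt,twoside]{amsart}
\usepackage[left=3cm,top=3.2cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,esint,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TC}{TC}

\title[Sharp maximal estimates for cube skeletons]{Sharp maximal estimates for cube skeletons, with and without rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B25, 28A75, 28A80}
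\keywords{maximal functions, cube skeletons, entropy, Radon transform}

\begin{document}

\begin{abstract}
We determine, up to dimensional constants, the $L^p\to L^q$ norm of the maximal operator associated with $\delta$-neighborhoods of $k$-skeletons of axis-parallel cubes in $\R^n$, for all $1\le p\le q\le\infty$. We then let the cubes rotate. For finite $p$, the growth of the $L^p$ norm is unchanged, up to logarithms, if and only if $k=n-1$ and $p\ge p_n$, where $p_2=3/2$ and $p_n=2$ for $n\ge3$. As a consequence, the sharp box and packing dimension bounds of Keleti, Nagy and Shmerkin, and of Thornton, hold for boundaries of cubes of arbitrary orientation. We also find all the $L^p\to L^q$ bounds for axis-parallel cubes of unrestricted size.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

By the maximal theorems of E. Stein \cite{Stein} and J. Bourgain \cite{Bourgain}, a set in $\R^n$, $n\ge2$, that contains a sphere around each point of a set of positive measure has positive measure itself. Cubes behave differently. T. Keleti, D. Nagy and P. Shmerkin \cite{KNS} showed that a planar set containing the boundary of an axis-parallel square around each point of $[0,1]^2$ can have box and packing dimension $7/4$, and no less. R. Thornton \cite{Thornton} found the sharp box and packing dimension bounds for $k$-skeletons of axis-parallel cubes in $\R^n$, with any set of centers. D. Menezes \cite{Menezes} recently proved the endpoint form of the corresponding bound for lattice sets.

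A maximal operator for this problem was proposed in \cite{KNS}. A. Olivo and P. Shmerkin \cite{OS} found the growth of its $L^p$ norm in terms of the discretization scale $\delta$, up to a factor $\delta^\eps$. Olivo \cite{Olivo} obtained off-diagonal bounds, and Olivo and E. Rela \cite{OR} obtained weighted ones.

All these results use the fact that corresponding faces of different cubes are parallel, and this hypothesis is not harmless. A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti \cite{CCHK} constructed a set of Hausdorff dimension $k$ containing the $k$-skeleton of a rotated cube around every point of $\R^n$, whereas axis-parallel cubes force dimension at least $n-1$. See \cite{Keleti} for a survey.

In this paper we first remove the remaining losses in the axis-parallel estimates. Our main purpose is then to decide exactly when the $L^p$ estimate of \cite{OS} survives, up to logarithms, if the cubes are allowed to rotate.

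\subsection{Definitions and notation}

Fix $0\le k<n$ and put $\ell=n-k$. We label the $k$-faces of a cube by pairs $F=(I,\sigma)$, where $I\subset\{1,\dots,n\}$ has $\ell$ elements and $\sigma\in\{-1,1\}^I$:
\[
F(x,r)=\{y: y_I=x_I+r\sigma,\ |y_j-x_j|\le r\text{ for }j\notin I\}.
\]
The open $\delta$-neighborhood of $F(x,r)$ in the infinity norm is $F_\delta(x,r)$. Its measure is $2^n\delta^\ell(r+\delta)^k$. Faces of dimension $n-1$ are called \emph{facets} and are labeled $(j,\pm)$.

We write $|E|$ for Lebesgue measure, $\#E$ for cardinality, and $e_1,\dots,e_n$ for the standard basis. Let $Q_0=[0,1)^n$ and let $\Omega$ be the ball of radius $10n$ around the origin. A dyadic number is an integer power of $2$. The constants $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $n$. We use the exponents
\[
q_*=\frac{2n^2}{\ell(2n-1)},\qquad q_0=\frac{2n^2}{2n^2-\ell},\qquad
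\gamma(p,q)=\max\Big\{\frac{\ell}{2np},\ \frac{\ell}{p}-\frac nq\Big\}.
\]
Note that $n/q_*=\ell-\ell/(2n)$ and $n/q_0=k+n/q_*$. The two terms defining $\gamma$ agree when $q=pq_*$.

\subsection{Skeleton maximal functions}

For $0<\delta<1$, the operator of \cite{OS} and its rotated version are
\begin{align*}
M^k_\delta f(x)&=\sup_{1\le r\le2}\ \min_F\fint_{F_\delta(x,r)}|f|,\\
\cM^k_\delta f(x)&=\sup_{1\le r\le2}\ \sup_{O\in SO(n)}\ \min_F\fint_{x+OF_\delta(0,r)}|f|,
\end{align*}
where $F$ runs over all $k$-faces. Clearly $M^k_\delta f\le\cM^k_\delta f$. The main theorem of \cite{OS} states that, for $1\le p<\infty$ and $\eps>0$,
\[
c_{n,\eps}\,\delta^{-\ell/(2np)+\eps}\le\norm{M^k_\delta}_{L^p\to L^p}\lesssim\delta^{-\ell/(2np)}.
\]
Olivo \cite{Olivo} found the exponent $\gamma(p,q)$ for $1<p\le q<\infty$, with constants depending on $p,q$ and with the same loss in the lower bound when $q\le pq_*$. For $p=1<q$ she proved weak type bounds. Our first result removes the loss and gives the strong type on the whole range.

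\begin{thm}\label{thm:parallel}
For all $0\le k<n$, $1\le p\le q\le\infty$ and $0<\delta<1$,
\[
\norm{M^k_\delta}_{L^p\to L^q}\approx\delta^{-\gamma(p,q)}.
\]
\end{thm}

The operator is unbounded for $q<p$, as indicators of large cubes show. Our main result is the next one.

\begin{thm}\label{thm:rotated}
Let $n\ge2$ and $0<\delta<1$. Put $p_2=3/2$, and $p_n=2$ for $n\ge3$.
\begin{enumerate}[\upshape(a)]
\item If $k=n-1$ and $p_n\le p\le q\le\infty$, then
\[
\delta^{-\gamma(p,q)}\lesssim\norm{\cM^k_\delta}_{L^p\to L^q}\lesssim\big(\log(2/\delta)\big)^{C}\,\delta^{-\gamma(p,q)}.
\]
\item If $k=n-1$ and $1\le p<p_n$, or if $k\le n-2$ and $1\le p<\infty$, there is $\eps=\eps(n,p)>0$ such that
\[
\norm{\cM^k_\delta}_{L^p\to L^p}\gtrsim\delta^{-\ell/(2np)-\eps}.
\]
\item The logarithm in \textup{(a)} cannot be omitted in general: for $n\ge3$,
\[
\norm{\cM^{n-1}_\delta}_{L^2\to L^2}\gtrsim\big(\log(2/\delta)\big)^{1/(4n)}\delta^{-1/(4n)}.
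\]
\end{enumerate}
\end{thm}

We do not determine the best power of the logarithm in (a), nor the true exponents in (b). In Section \ref{sec:ext} we treat axis-parallel cubes of all sizes, and we deduce from (a) the sharp dimension bounds for boundaries of rotated cubes. We know of no earlier proof of these bounds.

Theorem \ref{thm:parallel} is a short consequence of two known tools: a counting lemma of Thornton, and the digit construction used in \cite{KNS,Thornton}, which is due to Bodor, M\'esz\'aros, Nagy and Tomon (see \cite{Keleti}). Theorem \ref{thm:rotated} needs more, since non-parallel faces can overlap heavily. The smoothing property of the Radon transform lets us count the hyperplanes that carry a large average, but only at a scale that we do not control and that changes from facet to facet. The key step is an entropy inequality that accepts a different scale for each facet. It builds on the use of opposite vertices in \cite{KNS,Thornton}; entropy was used for the axis-parallel lattice problem in \cite{Menezes}.

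\section{Proof of Theorem \ref{thm:parallel}}

\subsection{The lower bound}

We need the digit construction with digits of unequal size. Put $c=1/(4n)$.

\begin{lemma}\label{lem:digits}
Let $F_1,\dots,F_m$ be distinct facets and let $1=s_0\ge s_1\ge\dots\ge s_m>0$. For each $x\in\R^n$ there is $r\in[5/4,7/4]$ such that
\[
\dist(x_j\pm r,\,cs_{i-1}\Z)\le s_i\qquad\text{whenever }F_i=(j,\pm).
\]
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn, with $F_i=(j,\pm)$, choose $r_i\in[0,cs_{i-1})$ so that $x_j\pm(5/4+r_1+\dots+r_i)\in cs_{i-1}\Z$. Let $r=5/4+r_1+\dots+r_m$. Since $m\le 2n$, we have $r_{i+1}+\dots+r_m\le s_i/2$ for $0\le i<m$.
\end{proof}

With $C$ a sufficiently large constant, we attach to $F_i=(j,\pm)$ the set
\[
\Pi_i=\{y\in\Omega:\dist(y_j,cs_{i-1}\Z)\le Cs_i\}.
\]
When $m=2n$ and $F$ is a $k$-face, $\Pi_F$ denotes the intersection of the $\Pi_i$ over the $\ell$ facets $F_i\supset F$. These facets constrain different coordinates, so
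\begin{equation}\label{eq:Pi}
|\Pi_i|\lesssim s_i/s_{i-1},\qquad |\Pi_F|\lesssim\prod_{F_i\supset F}s_i/s_{i-1}.
\end{equation}

\begin{prop}\label{prop:lower}
There is a set $\Pi$ with $|\Pi|\lesssim\delta^{\ell/(2n)}$ and $M^k_\delta\1_\Pi=1$ on $Q_0$. Moreover, $\norm{M^k_\delta}_{L^p\to L^q}\gtrsim\delta^{-\gamma(p,q)}$.
\end{prop}

\begin{proof}
Take $m=2n$, $s_i=\delta^{i/(2n)}$ and $\Pi=\bigcup_F\Pi_F$. For $x\in Q_0$ and $r$ as in Lemma \ref{lem:digits}, we have $F_\delta(x,r)\subset\Pi_F$ for all $F$. By \eqref{eq:Pi}, this proves the first claim, and the norm is $\gtrsim\delta^{-\ell/(2np)}$. Next let $f$ be the indicator of $\bigcup_FF_{2\delta}(0,1)$. Then $M^k_\delta f=1$ on $(-\delta,\delta)^n$, so the norm is also $\gtrsim\delta^{n/q-\ell/p}$.
\end{proof}

\subsection{Discretization and the endpoint bound}

We use the following counting lemma. Another proof is in \cite{Menezes}.

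\begin{thm}[{\cite[Theorem 2.7]{Thornton}}]\label{thm:thornton}
Let $A\subset\R^\ell$ and $S\subset\R^n$ be finite. Suppose that each $x\in S$ has an $r>0$ with $x_I+r\sigma\in A$ for all $k$-faces $(I,\sigma)$. Then $\#S\lesssim(\#A)^{q_*}$.
\end{thm}

Given $f\in L^1(\R^n)$, define for $z,x\in\Z^n$ and integers $r\ge1$
\[
g(z)=\int_{z+(-3,3)^n}|f|,\qquad u_r(x)=\min_F\sum_{z\in F(x,r)\cap\Z^n}g(z).
\]
Then $\norm g_1\lesssim\norm f_1$. For $x\in\R^n$ and $r>0$, let $\bar x=\lfloor x\rfloor$ (coordinatewise) and $\bar r=\lceil r\rceil$. Every point of $F_1(x,r)$ lies in $z+(-3,3)^n$ for some $z\in F(\bar x,\bar r)\cap\Z^n$. Hence
\begin{equation}\label{eq:discrete}
\min_F\fint_{F_1(x,r)}|f|\le\bar r^{-k}u_{\bar r}(\bar x).
\end{equation}

\begin{prop}\label{prop:endpoint}
$\norm{\sup_ru_r}_{q_*}\lesssim\norm g_1$.
\end{prop}

\begin{proof}
For $w\in\Z^\ell$ let $G(w)=\sum_I\sum_{z:z_I=w}g(z)$, and put $A_\lambda=\{G>\lambda\}$. If $u_r(x)>\lambda$, then $x_I+r\sigma\in A_\lambda$ for every face. By Theorem \ref{thm:thornton}, $\#\{\sup_ru_r>\lambda\}\lesssim(\#A_\lambda)^{q_*}$. Summing over dyadic $\lambda$ and using $q_*\ge1$,
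\[
\norm{\sup_ru_r}_{q_*}^{q_*}\lesssim\sum_\lambda(\lambda\,\#A_\lambda)^{q_*}\le\Big(\sum_\lambda\lambda\,\#A_\lambda\Big)^{q_*}\lesssim\norm G_1^{q_*}\lesssim\norm g_1^{q_*}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

The following reduction serves for both operators.

\begin{lemma}\label{lem:reduction}
Let $T$ be $M^k_\delta$ or $\cM^k_\delta$. Suppose that for some $1\le s<\infty$, some $K\ge1$ and all $f$,
\[
\norm{Tf}_{L^{sq_*}(Q_0)}\le K\delta^{-\ell/(2ns)}\norm f_s.
\]
Then $\norm T_{L^p\to L^q}\lesssim K\delta^{-\gamma(p,q)}$ whenever $s\le p\le q\le\infty$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is trivial. Otherwise Jensen's inequality gives $Tf\le(T|f|^{p/s})^{s/p}$, so the hypothesis holds with $p$ in place of $s$. Also $\norm{Tf}_\infty\le\delta^{-\ell/p}\norm f_p$. By H\"older's inequality, $\norm{Tf}_{L^q(Q_0)}\le K\delta^{-\gamma(p,q)}\norm f_p$ for every $q\ge p$. On $z+Q_0$, the function $Tf$ depends only on $f|_{z+\Omega}$. Since $q\ge p$, we can sum over $z\in\Z^n$.
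\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Apply \eqref{eq:discrete} and Proposition \ref{prop:endpoint} to $f(\delta\,\cdot)$, for which the radii are at least $1/\delta$. We obtain
\[
\norm{M^k_\delta f}_{q_*}\lesssim\delta^{n/q_*}\delta^k\delta^{-n}\norm f_1=\delta^{-\ell/(2n)}\norm f_1.
\]
Now use Lemma \ref{lem:reduction} with $s=1$, and Proposition \ref{prop:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:rotated}}

We may assume that $\delta$ is small, since all the norms are $\approx1$ when $\delta\approx1$.

\subsection{The lower bounds}

The lower bound in (a) follows from Proposition \ref{prop:lower}. For (b) and (c) we construct $f$ such that $\cM^k_\delta f\gtrsim1$ on a set of measure $\gtrsim1$. The $L^p$ operator norm is then $\gtrsim1/\norm f_p$.

\subsubsection*{The case $n\ge3$, $k=n-1$}
Let $\eta$ be small and let $0<\theta\le1$. In Lemma \ref{lem:digits} take $F_{2n-1}=(1,+)$, $F_{2n}=(2,+)$ and
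\[
s_i=\eta^i\quad(i\le2n-2),\qquad s_{2n-1}=\rho:=\eta^{2n-2}\theta,\qquad s_{2n}=\delta=\rho\eta.
\]
For $x\in[0,1/4]^n$ we get $r$, and a point $a\in\Lambda:=c\eta^{2n-2}\Z$ with $|x_1+r-a|\le\rho$. The equation $(a-x_1)\cos\omega+(1-x_3)\sin\omega=r$ has a solution $\omega=O(\rho)$. Rotate the cube about $x$ by the angle $\omega$ in the $(e_1,e_3)$-plane. The facet $(2,+)$ stays in its hyperplane and the others move by $O(\rho)$. So the neighborhoods of all facets other than $(1,+)$ lie in $\Pi=\bigcup_{i\ne2n-1}\Pi_i$, and $|\Pi|\lesssim\eta$.

The hyperplane of the facet $(1,+)$ now contains $\{y_1=a,\ y_3=1\}$. Thus $|y_1-a|\lesssim\rho|y_3-1|+\delta$ on the neighborhood of this facet. For $\eta\le\kappa\le1/8$, the set
\[
P_\kappa=\{y\in\Omega:\dist(y_1,\Lambda)\le C\rho\kappa,\ \kappa/2<|y_3-1|\le\kappa\}
\]
therefore covers a proportion $\gtrsim\kappa$ of that neighborhood. Also $|P_\kappa|\lesssim\theta\kappa^2$.

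For $1\le p<2$, take $\theta=\eta^{p-1}$ and $f=\1_\Pi+\eta^{-1}\1_{P_\eta}$. Then $\norm f_p^p\lesssim\eta=\delta^{1/(2n-2+p)}$. This proves (b), because $2n-2+p<2n$.

For $p=2$ we add up the scales, as in the usual example for the Nikodym maximal function. Take $L=\log(1/\eta)$, $\theta=L\eta$ and $f=\1_\Pi+L^{-1}\sum_\kappa\kappa^{-1}\1_{P_\kappa}$, with $\kappa\in[\eta,1/8]$ dyadic. Then $\norm f_2^2\lesssim\eta=(\delta/L)^{1/(2n)}$, which proves (c).

\subsubsection*{The case $n=2$, $k=1$}
Let $1\le p<3/2$, and put $\rho=\eta^2$, $\kappa=\eta^{1/(2-p)}$ and $\delta=\rho\kappa$. Apply Lemma \ref{lem:digits} to the two sides $(1,-),(2,-)$ with $s_i=\eta^i$. For $x\in[0,1/4]^2$ this gives a radius $r_0$. Choose $a,a'\in\rho\Z$ within $\rho$ of $x_1+r_0$ and $x_2+r_0$ respectively. The system
\[
(a-x_1)\cos\omega+(1-x_2)\sin\omega=r=(a'-x_2)\cos\omega-(1-x_1)\sin\omega
\]
has a solution with $\tan\omega=(a'-x_2-a+x_1)/(2-x_1-x_2)=O(\rho)$ and $r=r_0+O(\rho)$.

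Consider the square with center $x$, radius $r$ and angle $\omega$. The neighborhoods of its sides $(1,-),(2,-)$ lie in $\Pi_1\cup\Pi_2$. Its other two sides pass through $(a,1)$ and $(1,a')$. Let $P$ be the union of
\[
\{y\in\Omega:\dist(y_1,\rho\Z)\le C\delta,\ |y_2-1|\le\kappa\}
\]
and its reflection in the diagonal. Then $P$ covers a proportion $\gtrsim\kappa$ of the neighborhoods of these two sides, and $|P|\lesssim\kappa^2$. The function $f=\1_{\Pi_1\cup\Pi_2}+\kappa^{-1}\1_P$ has $\norm f_p^p\lesssim\eta$. This proves (b), because $\delta=\eta^{2+1/(2-p)}$ and $2+1/(2-p)<4$.

\subsubsection*{The case $n\ge3$, $k\le n-2$}
Let $G_1,\dots,G_m$ be the $(n-2)$-faces $(I,\sigma)$ with $n\notin I$. Put
\[
\tau=\frac{2^{-m}}n,\qquad a=\frac{1-\tau}{2n},\qquad b=\frac{1+(n-1)\tau}{2n}.
\]
Apply Lemma \ref{lem:digits} to all facets, listing $(n,\pm)$ last. Take $s_i/s_{i-1}=\delta^a$ for $i\le2n-2$, and $s_i/s_{i-1}=\delta^b$ for the last two. Then $s_{2n}=\delta$. Let $\rho=s_{2n-2}\ge\delta^{1-1/n}$ and $t_\nu=\rho\,\delta^{\tau(2^\nu-1)}$, so that $\rho=t_0>\dots>t_m\ge\delta$.

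Given $x\in Q_0$ and its radius $r$, we choose rotations $O_0=\mathrm{Id},O_1,\dots,O_m$ as follows. If $G_\nu=(\{i,j\},\sigma)$, put $v_\nu=O_{\nu-1}e_i$ and $O_\nu=O_{\nu-1}U_\nu$, where $U_\nu$ is a rotation by an angle $\omega_\nu$ in the $(e_i,e_j)$-plane. On $x+O_\nu G_\nu(0,r)$, the function $\ip{y}{v_\nu}$ has the constant value
\[
\ip{x}{v_\nu}+r(\sigma_i\cos\omega_\nu-\sigma_j\sin\omega_\nu).
\]
We can choose $\omega_\nu\in t_\nu\Z$ with $|\omega_\nu|\lesssim t_{\nu-1}$ so that this value is within $O(t_\nu)$ of $t_{\nu-1}\Z$.

The final rotation $O_m$ fixes $e_n$ and satisfies $\norm{O_m-O_\nu}\lesssim t_\nu$. As $x$ varies, $v_\nu$ takes $\lesssim t_0/t_{\nu-1}$ values. Let $Z_\nu$ be the union, over these values $v$, of the sets $\{y:\dist(\ip yv,t_{\nu-1}\Z)\le Ct_\nu\}$. This set is invariant under translations along $e_n$. Its density in any cube of side $\rho$ is $\lesssim t_0t_\nu/t_{\nu-1}^2=\delta^\tau$.

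For each $k$-face $F=(I,\sigma)$, the set $x+O_mF_\delta(0,r)$ lies in $\Pi_F$. If $F\subset G_\nu$, it lies in $Z_\nu$ too. The conditions that $\Pi_F$ places on $y_1,\dots,y_{n-1}$ involve intervals of length at least $\rho$, and $b\ge a$. Hence
\[
|\Pi_F\cap Z_\nu|\lesssim\delta^{\ell a+\tau}\le\delta^{\ell/(2n)+\tau/2}.
\]
If $F$ lies in no $G_\nu$, then $\ell=2$ and $n\in I$, so $|\Pi_F|\lesssim\delta^{a+b}\le\delta^{\ell/(2n)+\tau/(2n)}$. The indicator of the union of these sets proves (b).

\subsubsection*{The case $n=2$, $k=0$}
We adapt Ruzsa's tensor power example for the sums-differences problem (see \cite{KT}), and project it at random in the spirit of \cite{GR}. Identify $\R^2$ with $\mathbb C$. The vertices of a square are $V_l(x,z)=x+i^lz$, $0\le l\le3$, where $|z|=\sqrt2\,r$.

The kernel of $V_l$ is spanned by $(-i^l,1)$. Any three of these vectors satisfy a linear relation with nonzero coefficients in $\Z[i]$. So for each $j$ there is a triple $T_j\subset\Z[i]^2$ with distinct first coordinates, such that each $V_l$ with $l\ne j$ agrees at two of its three points. Let $\Gamma$ be the set of sequences made of four blocks of length $3m$, where block $j$ lists each point of $T_j$ exactly $m$ times. We write its elements as pairs $(\mathbf x,\mathbf z)$ of vectors in $\Z[i]^{12m}$. Then $\mathbf x$ determines $\mathbf z$ and, applying $V_l$ coordinatewise,
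\[
\#\Gamma=\binom{3m}m^4\binom{2m}m^4\le3^{12m},\qquad \#V_l(\Gamma)\le\binom{2m}m^{-3}\#\Gamma.
\]
Choose $m$ with $\#\Gamma\approx\delta^{-2}$.

Let $\xi$ be uniformly distributed in $(\mathbb C/\Z[i])^{12m}$. For $\mathbf x\ne\mathbf x'$, the point $\xi\cdot(\mathbf x-\mathbf x')$ is uniform on the torus $\mathbb C/\Z[i]$. Let $\Phi$ be the sum, over $\Gamma$, of the indicators of the $\delta$-discs around the points $\xi\cdot\mathbf x$. Then $\int\Phi\approx1$ and $\mathbb E\int\Phi^2\lesssim1$. By the Cauchy--Schwarz inequality, we can fix $\xi$ so that $\{\Phi>0\}$ has measure $\gtrsim1$.

Let $E$ consist of the points of $\Omega$ whose class is within $C\delta$ of $\bigcup_l\xi\cdot V_l(\Gamma)$. Every class $\xi\cdot\mathbf z$ has a representative $z$ with $\sqrt2\le|z|\le2\sqrt2$. Hence $\cM^0_\delta\1_E=1$ on a subset of $Q_0$ of measure $\gtrsim1$. Finally, $|E|\lesssim m^364^{-m}\lesssim27^{-6m/5}\lesssim\delta^{3/5}$. Since $3/5>1/2$, the proof of (b) is complete.

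\subsection{Discretization of the space of hyperplanes}

For the rest of this section $k=n-1$, so $q_*=2n^2/(2n-1)$. Fix a dyadic $\rho_*\approx1$ with $\rho_*\le1/(4n)$. We may assume that $\delta<\rho_*$ is dyadic, since $\cM^k_\delta f\lesssim\cM^k_{\delta'}f$ when $\delta\le\delta'\le2\delta$. A \emph{scale} is a dyadic number in $[\delta,\rho_*]$. A point $(v,t)$ of $\mathbb H=S^{n-1}\times\R$ represents the hyperplane $\ip yv=t$.

Fix smooth functions $\varphi$ and $\psi$ on $\R$, supported in $[-2,2]$ and $[-1,1]$ respectively, with $\varphi\ge\1_{[-1,1]}$ and $\widehat\psi(\xi)=1+O(|\xi|^n)$. Write $\varphi_s=s^{-1}\varphi(\cdot/s)$, and likewise $\psi_s$. Then $\varphi_\delta=\sum_\rho K_\rho$, summed over all scales, where
\[
K_\delta=\varphi_\delta-\varphi_\delta*\psi_\delta,\qquad K_{\rho_*}=\varphi_\delta*\psi_{\rho_*/2},\qquad K_\rho=\varphi_\delta*(\psi_{\rho/2}-\psi_\rho)\ \text{ otherwise}.
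\]
We have $|K_\rho|\lesssim\rho^{-1}\1_{[-3\rho,3\rho]}$. For $\rho<\rho_*$ we also have $|\widehat K_\rho(\xi)|\lesssim\min\{|\rho\xi|^n,|\rho\xi|^{-2n}\}$. Define
\[
\cR_\rho g(v,t)=\int g(y)K_\rho(t-\ip yv)\,dy.
\]
The next lemma is a form of the classical $L^2$ smoothing of the Radon transform.

\begin{lemma}\label{lem:radon}
Let $g\in L^2$ be supported in $\Omega$, let $\rho$ be a scale and let $\mu>0$. The set $\{|\cR_\rho g|\ge\mu\}\subset\mathbb H$ meets $\lesssim\rho^{-1}\mu^{-2}\norm g_2^2$ dyadic cubes of side $\rho$ in $\R^{n+1}$.
\end{lemma}

\begin{proof}
For $\rho=\rho_*$, note that $\cR_\rho g$ has bounded support and $|\cR_\rho g|\lesssim\norm g_2$. Let $\rho<\rho_*$ and $0\le m\le n$. By Plancherel's theorem and polar coordinates,
\[
\int_{\mathbb H}|\partial_t^m\cR_\rho g|^2\approx\int_{S^{n-1}}\int_\R|\xi|^{2m}|\widehat K_\rho(\xi)|^2|\widehat g(\xi v)|^2\,d\xi\,dv\lesssim\rho^{n-1-2m}\norm g_2^2.
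\]
In local coordinates on $\mathbb H$, any derivative of $\cR_\rho g$ of order $m$ is a combination, with bounded coefficients, of terms $\partial_t^{m'}\cR_\rho(y^\alpha g)$ with $m',|\alpha|\le m$. So it obeys the same bound. Sobolev's inequality on balls of radius $\approx\rho$ in the $n$-dimensional manifold $\mathbb H$ now gives
\[
\sum_Q\sup_{Q\cap\mathbb H}|\cR_\rho g|^2\lesssim\sum_{m=0}^n\rho^{2m-n}\int_{\mathbb H}|\nabla^m\cR_\rho g|^2\lesssim\rho^{-1}\norm g_2^2,
\]
where $Q$ runs over the dyadic cubes of side $\rho$ that meet $\mathbb H$.
\end{proof}

\subsection{Entropy bounds for rotated cubes}

We write $\bH$ for Shannon entropy and $\bI$ for mutual information; see \cite{CT} for their basic properties. If $U$ has at most $m$ possible values once $V$ is known, then $\bH(U\mid V)\le\log m$. Han's inequality states that
\[
\sum_{i=1}^n\bH\big((U_j)_{j\ne i}\big)\ge(n-1)\bH(U_1,\dots,U_n).
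\]
The \emph{total correlation} of a tuple $U=(U_i)$ is $\TC(U)=\sum_i\bH(U_i)-\bH(U)$. It does not decrease when the entries are refined. Indeed, if each $U_i$ is a function of $U_i'$, then $\bH(U'\mid U)\le\sum_i\bH(U_i'\mid U_i)$.

Let $S\subset Q_0$ be $\delta$-separated. Suppose that each $x\in S$ is assigned a radius $r\in[1,2]$ and a positively oriented orthonormal basis $v_1,\dots,v_n$. The hyperplane of the facet $F=(j,\pm)$ is
\[
h_F(x)=(v_j,t_F)\in\mathbb H,\qquad t_F=\ip x{v_j}\pm r.
\]
Let $X$ be any random variable with values in $S$, so that $r$, $v_j$ and $t_F$ are functions of $X$. Let $W_F^\rho$ be the dyadic cube of side $\rho$ containing $h_F(X)$. Fix a scale $\rho_F$ for each facet, and put $W_F=W_F^{\rho_F}$ and $W=(W_F)_F$.

Let $\alpha_j\le\beta_j$ be the two numbers $\rho_{(j,\pm)}$. Number the directions so that $\beta_1=\min_j\beta_j$, and put
\[
\rho_{\min}=\min_F\rho_F,\qquad\Delta=\sum_{j=2}^n\log(\beta_j/\delta).
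\]

\begin{lemma}\label{lem:entropy}
For every distribution of $X$,
\begin{align}
\bH(W)&\ge\bH(X)-\sum_F\log(\rho_F/\delta)+\Delta+\log(\rho_{\min}/\delta)-O(1),\label{eq:joint}\\
\TC(W)&\ge\frac{n-1}n\bH(X)-\Delta-O(1).\label{eq:TC}
\end{align}
\end{lemma}

\begin{proof}
Since $2r=t_{(1,+)}-t_{(1,-)}$, the tuple $W$ determines $r$ up to $O(\beta_1)$. Thus $r'=\lfloor r/\rho_{\min}\rfloor$ satisfies $\bH(r'\mid W)\le\log(\beta_1/\rho_{\min})+O(1)$.

Let $v_j'$ be the center of the dyadic cube of side $\alpha_j$ containing $v_j$. It is a function of $W$, and $(W,r')$ determines $\ip X{v_j'}$ up to $O(\alpha_j)$. As $\alpha_j\le1/(4n)$, the matrix $(v_j')$ is within $1/4$ of an orthogonal matrix. So $(W,r')$ confines $X$ to a parallelepiped containing $O(\prod_j\alpha_j/\delta)$ points of $S$. Therefore
\[
\bH(X)\le\bH(W)+\log(\beta_1/\rho_{\min})+\sum_j\log(\alpha_j/\delta)+O(1),
\]
which is \eqref{eq:joint}.

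For \eqref{eq:TC}, the idea is that two opposite vertices both know the diagonal that joins them. Let $\tilde v_j$ be the center of the dyadic cube of side $\beta_j$ containing $v_j$. It is a function of $W_{(j,+)}$, and also of $W_{(j,-)}$. Put $V=(\tilde v_j)_j$ and $Z=(\lfloor\ip X{\tilde v_j}/\delta\rfloor)_j\in\Z^n$. As above, $(V,Z)$ determines $X$ up to $O(1)$ choices. For $\sigma\in\{-1,1\}^n$ define
\[
W_\sigma=(W_{(j,\sigma_j)})_j,\qquad L_\sigma=(\sigma_jZ_j-\sigma_1Z_1)_{j\ge2},\qquad D_\sigma=\big(V,(\lfloor\delta L_{\sigma,j}/\beta_j\rfloor)_{j\ge2}\big).
\]
The radius cancels in both differences below:
\[
\sigma_jt_{(j,\sigma_j)}-\sigma_1t_{(1,\sigma_1)}=\sigma_jt_{(j,-\sigma_j)}-\sigma_1t_{(1,-\sigma_1)}=\delta L_{\sigma,j}+O(\beta_j).
\]
Here we used $\beta_1\le\beta_j$. It follows that each of $W_\sigma$ and $W_{-\sigma}$ determines $D_\sigma$ up to $O(1)$ choices. Also $\bH(L_\sigma\mid D_\sigma)\le\Delta+O(1)$. Hence
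\begin{equation}\label{eq:diagonal}
\TC(W)\ge\bI(W_\sigma;W_{-\sigma})\ge\bH(D_\sigma)-O(1)\ge\bH(V,L_\sigma)-\Delta-O(1).
\end{equation}

Choose sign vectors $\sigma^1,\dots,\sigma^n$ that form a basis of $\R^n$. The linear map $Z\mapsto L_{\sigma^i}$ has kernel $\R\sigma^i$. So $L_{\sigma^i}$ carries the same information as the coordinates of $Z$ in this basis with the $i$th one omitted. Han's inequality, conditioned on $V$, gives
\[
\frac1n\sum_i\bH(V,L_{\sigma^i})\ge\bH(V)+\frac{n-1}n\bH(Z\mid V)\ge\frac{n-1}n\bH(X)-O(1).
\]
Averaging \eqref{eq:diagonal} over the $\sigma^i$ proves \eqref{eq:TC}.
\end{proof}

Adding \eqref{eq:joint} and \eqref{eq:TC}, we obtain
\begin{equation}\label{eq:main}
\frac{2n-1}n\bH(X)\le\sum_F\big(\bH(W_F)+\log(\rho_F/\delta)\big)+O(1).
\end{equation}
This suffices for $p\ge2$. In the plane, each side determines the orientation of the whole square, and this yields a stronger inequality.

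\begin{lemma}\label{lem:plane}
Let $n=2$. For each side $F=(j,\pm)$, let $Y_F$ be a finitely valued random point, jointly distributed with $X$, such that $|Y_F|\lesssim1$ and $|\ip{Y_F}{v_j}-t_F|\lesssim\rho_F$. Then
\[
\tfrac32\bH(X)\le\sum_F\Big(\tfrac12\bH(W_F)+\tfrac12\bI(W_F;Y_F)+\log(\rho_F/\delta)\Big)+O(1).
\]
\end{lemma}

\begin{proof}
Let $\Theta^\rho$ be the dyadic square of side $\rho$ containing $v_1$. Since $v_2$ is $v_1$ turned by a right angle, we may redefine $W_F^\rho$ as $(\Theta^\rho,\lfloor t_F/\rho\rfloor)$. This changes all entropies by $O(1)$.

Rename the sides $F=1,2,3,4$ so that $\rho_1\ge\rho_2\ge\rho_3\ge\rho_4$. We reveal them in three stages. For $i=1,2,3$, let $U^i=(U^i_F)_F$, where $U_F^i=W_F^\rho$ with $\rho=\max\{\rho_F,\rho_i\}$. Put
\[
a_{F,1}=\bH(\Theta^{\rho_1}),\qquad a_{F,i}=\bH(\Theta^{\rho_i}\mid U_F^{i-1})\quad(2\le i\le\min\{F,3\}),
\]
and let $a_F$ be the sum of $a_{F,i}$ over $1\le i\le\min\{F,3\}$. For $i\le F$, the pair $(Y_F,\Theta^{\rho_i})$ determines $t_F$ up to $O(\rho_i)$. By the chain rule,
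\begin{equation}\label{eq:chain}
\bH(U^3_F\mid Y_F)\le a_F+O(1).
\end{equation}

The variable $\Theta^{\rho_1}$ is a function of each $U^1_F$. Apply \eqref{eq:TC} conditionally on it, with all four scales equal to $\rho_1$. This gives
\begin{align*}
\TC(U^1)&\ge3\bH(\Theta^{\rho_1})+\tfrac12\bH(X\mid\Theta^{\rho_1})-\log(\rho_1/\delta)-O(1)\\
&\ge\tfrac12\sum_Fa_{F,1}+\tfrac12\bH(X)-\log(\rho_1/\delta)-O(1).
\end{align*}
For $i=2,3$, adjoin $\Theta^{\rho_i}$ to each $U_F^{i-1}$ with $F\ge i$. There are at least two such sides, so the total correlation increases by
\[
\sum_{F\ge i}a_{F,i}-\bH(\Theta^{\rho_i}\mid U^{i-1})\ge\sum_{F\ge i}a_{F,i}-\min_{F\ge i}a_{F,i}\ge\tfrac12\sum_{F\ge i}a_{F,i}.
\]
Refining further to $U^i$ does not decrease it. Hence
\[
\TC(U^3)\ge\tfrac12\sum_Fa_F+\tfrac12\bH(X)-\log(\rho_1/\delta)-O(1).
\]
Now add \eqref{eq:joint} for the scales $\rho_1,\rho_2,\rho_3,\rho_3$, for which $\Delta=\log(\rho_1/\delta)$ and $\rho_{\min}=\rho_3$. We get
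\[
\sum_F\big(\bH(U^3_F)-\tfrac12a_F\big)\ge\tfrac32\bH(X)-\sum_{F\le3}\log(\rho_F/\delta)-O(1).
\]
By \eqref{eq:chain}, each term on the left is at most $\frac12\bH(U^3_F)+\frac12\bI(U^3_F;Y_F)+O(1)$. The lemma follows, because $U^3_F$ is a function of $W_F$ and $\rho_4\ge\delta$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rotated}\textup{(a)}]
Let $p=p_n$ and $L=\log(2/\delta)$. Let $f\ge0$ be supported in $\Omega$, with $\norm f_p=1$. We claim that for all $\lambda\ge C_1$, where $C_1$ is a large constant,
\begin{equation}\label{eq:weak}
|\{x\in Q_0:\cM^{n-1}_\delta f(x)>\lambda\}|\lesssim L^C\delta^n(\delta^{-1}\lambda^{-p})^{q_*}.
\end{equation}
Assume this for the moment. Since $\cM^{n-1}_\delta f\le\delta^{-1}$, only $O(L)$ dyadic values $\lambda\ge C_1$ matter. As $n-q_*=-q_*/(2n)$, summing over them gives
\[
\norm{\cM^{n-1}_\delta f}_{L^{pq_*}(Q_0)}\lesssim L^C\delta^{-1/(2np)}.
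\]
The theorem then follows from Lemma \ref{lem:reduction}.

To prove \eqref{eq:weak}, let $S_0$ be a maximal $\delta$-separated subset of the level set, which we may assume is nonempty. For each $x\in S_0$, choose a cube all of whose facet averages exceed $\lambda$. For each facet $F=(j,\pm)$ we then have
\[
\int f(y)\,\varphi_\delta(t_F-\ip y{v_j})\,dy>\lambda.
\]
The region $\{f<1\}$ contributes $O(1)$ to this integral. So does $\{f\ge\delta^{-2}\}$, on which the integral of $f$ is at most $\delta^{2(p-1)}\le\delta$. Split the rest of $f$ into $O(L)$ dyadic pieces $f\1_{\{2^s\le f<2^{s+1}\}}$, and split $\varphi_\delta$ into the $O(L)$ kernels $K_\rho$. By pigeonholing, there are a set $S\subset S_0$ with $\#S\gtrsim L^{-4n}\#S_0$, and for each $F$ a piece $f_F$ and a scale $\rho_F$, such that
\begin{equation}\label{eq:large}
|\cR_{\rho_F}f_F(h_F(x))|\ge\mu\quad\text{for all }x\in S\text{ and all }F,\qquad\text{where }\mu\approx\lambda L^{-2}.
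\end{equation}
Let $X$ be uniform on $S$. By Lemma \ref{lem:radon},
\begin{equation}\label{eq:L2}
\bH(W_F)\le\log\big(\rho_F^{-1}\mu^{-2}\norm{f_F}_2^2\big)+O(1).
\end{equation}

If $n\ge3$, then $\norm{f_F}_2\le1$. Each of the $2n$ terms in \eqref{eq:main} is therefore at most $\log(\delta^{-1}\mu^{-2})+O(1)$. Hence $\#S\lesssim(\delta^{-1}\mu^{-2})^{q_*}$, which gives \eqref{eq:weak}.

Now let $n=2$, and fix $F$. Let $m(y)$ be the integral of $f_F$ over the dyadic square of side $\delta$ with center $y$. Let $\Sigma(x)$ be the set of centers of those squares that meet the $3\rho_F$-neighborhood of the line $h_F(x)$. By \eqref{eq:large}, $m(\Sigma(x))\gtrsim\mu\rho_F$. Given $X=x$, let $Y_F$ equal $y\in\Sigma(x)$ with probability $m(y)/m(\Sigma(x))$. Gibbs' inequality and the definition of $Y_F$ give, respectively,
\[
\bH(Y_F)\le\mathbb E\log\frac{\norm{f_F}_1}{m(Y_F)},\qquad\bH(Y_F\mid X)=\mathbb E\log\frac{m(\Sigma(X))}{m(Y_F)}.
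\]
Subtracting,
\begin{equation}\label{eq:L1}
\bI(W_F;Y_F)\le\bI(X;Y_F)\le\log\big(\rho_F^{-1}\mu^{-1}\norm{f_F}_1\big)+O(1).
\end{equation}
The nonzero values of $f_F$ are comparable, so $\norm{f_F}_2^2\norm{f_F}_1\approx\norm{f_F}_{3/2}^3\le1$. By \eqref{eq:L2} and \eqref{eq:L1}, each of the four terms in Lemma \ref{lem:plane} is at most $\log(\delta^{-1}\mu^{-3/2})+O(1)$. Hence $\#S\lesssim(\delta^{-1}\mu^{-3/2})^{8/3}$. This again gives \eqref{eq:weak}, since $q_*=8/3$.
\end{proof}

\section{An extension and an application}\label{sec:ext}

\subsection{Cubes of all sizes}

We return to axis-parallel cubes and arbitrary $k$. For $\delta>0$ let
\[
\mathbf M^k_\delta f(x)=\sup_{r>0}\ \min_F\fint_{F_\delta(x,r)}|f|.
\]
It was observed in \cite{OS} that this operator is not bounded on $L^p$ for finite $p$, and the radii were restricted there to $(\delta,2]$. Off the diagonal no restriction is needed.

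\begin{thm}\label{thm:unrestricted}
Let $1\le p,q\le\infty$. Then $\mathbf M^k_\delta$ is bounded from $L^p$ to $L^q$ if and only if $q\ge pq_0$. In that case its norm is $\approx\delta^{n/q-n/p}$.
\end{thm}

For $(p,q)=(1,q_0)$ and the indicator of a neighborhood of a lattice set, this recovers the lower bound in the main theorem of \cite{Menezes}. Our proof, like the one there, compares Theorem \ref{thm:thornton} with the trivial count of lattice points in a cube.

\begin{proof}
By dilation we may take $\delta=1$. The norm is then clearly $\gtrsim1$. For $R>1$, dilating the set in Proposition \ref{prop:lower} gives a set $E$ with $|E|\lesssim R^{n/q_0}$ and $\mathbf M^k_1\1_E=1$ on a cube of side $R$. Letting $R\to\infty$ shows that $q\ge pq_0$ is necessary.

For sufficiency it is enough to treat $(p,q)=(1,q_0)$, by Jensen's inequality and the bound $\norm{\mathbf M^k_1f}_\infty\le\norm f_p$. If $k=0$, then $q_0=q_*$ and we can use Proposition \ref{prop:endpoint}. So let $k\ge1$, in which case $1<q_0<q_*$. Normalize $\norm g_1=1$ in \eqref{eq:discrete}. For dyadic $R\ge1$ put $u^R=\max_{R\le r<2R}u_r$. We must show that
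\begin{equation}\label{eq:goal}
\sum_R\sum_{\lambda\text{ dyadic}}(R^{-k}\lambda)^{q_0}\,\#\{u^R>5^k\lambda\}\lesssim1.
\end{equation}

Fix $R$ and $\lambda$, and put $T=R^{n/q_*}$. A \emph{fiber} of a dyadic cube $Q$ of side $R$ is a set $\{z\in Q\cap\Z^n:z_I=w\}$, labeled by $(I,w)$, where $\#I=\ell$. Its \emph{mass} is the sum of $g$ over it. Let $N_Q$ be the number of fibers of $Q$ with mass greater than $\lambda$. Note that $\lambda N_Q\lesssim1$.

The lattice points of a face with $r<2R$ lie in at most $5^k$ fibers with the same label, belonging to cubes within distance $O(R)$ of the center. If the sum of $g$ over the face exceeds $5^k\lambda$, one of these fibers has mass greater than $\lambda$. Apply Theorem \ref{thm:thornton} to the centers in each dyadic cube, which contains $R^n=T^{q_*}$ lattice points. This gives
\[
\#\{u^R>5^k\lambda\}\lesssim\sum_Q\min\{T,N_Q\}^{q_*}.
\]
We have $R^{kq_0}=T^{q_*-q_0}$ and $\min\{T,N_Q\}\lesssim\min\{T,1/\lambda\}$. Therefore
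\[
(R^{-k}\lambda)^{q_0}\min\{T,N_Q\}^{q_*}\lesssim\lambda N_Q\min\{(\lambda T)^{q_0-1},(\lambda T)^{q_0-q_*}\}\le\lambda N_Q\,\chi(\lambda T),
\]
where $\chi(s)=\min\{s,1/s\}^\eps$ and $\eps=\min\{q_0-1,\,q_*-q_0,\,1/2\}$.

Let $m=m_{I,R}(z)$ be the mass of the fiber through $z$ with index set $I$. Then $\sum_QN_Q=\sum_{I,z}g(z)m^{-1}\1_{\{m>\lambda\}}$. Since $\chi(\lambda T)\le(m/\lambda)^\eps\chi(mT)$ for $\lambda<m$, the left side of \eqref{eq:goal} is
\[
\lesssim\sum_{I,z}g(z)\sum_R\sum_{\lambda<m}\frac\lambda m\,\chi(\lambda T)\lesssim\sum_{I,z}g(z)\sum_R\chi\big(m_{I,R}(z)R^{n/q_*}\big).
\]
Finally, $m_{I,R}(z)$ is nondecreasing in $R$. So the argument of $\chi$ grows at least geometrically, and the inner sum is $O(1)$.
\end{proof}

\subsection{A geometric corollary}

We refer to \cite{Falconer} for box dimension and for the packing dimension $\dim_P$.

\begin{cor}\label{cor:dim}
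Let $n\ge2$ and $\emptyset\ne S\subset\R^n$. Suppose that $B\subset\R^n$ contains the boundary of a cube, of arbitrary size and orientation, centered at each point of $S$. Then
\[
\dim_PB\ge n-1+\frac{2n-1}{2n^2}\dim_PS.
\]
If $B$ is bounded and $\dim$ is either lower or upper box dimension, then
\[
\dim B\ge\max\Big\{n-1,\ \Big(1-\frac1{2n^2}\Big)\dim S\Big\}.
\]
\end{cor}

Both bounds are sharp for every value of the dimension of $S$, because they are attained by axis-parallel cubes \cite[Theorem 1.2]{Thornton}. In particular, the bound $7/4$ of \cite{KNS} holds for rotated squares.

\begin{proof}
Write $N_\delta$ for the $\delta$-covering number. Let $E$ be compact and let $R\ge2\delta$. Suppose that each point of $S'$ is the center of a cube with $r\in[R,2R]$, such that $E$ covers at least half of the area of each facet. Put $\delta'=\delta/R$, and let $f$ be the indicator of the $C\delta'$-neighborhood of $R^{-1}E$. Then $\cM^{n-1}_{\delta'}f\gtrsim1$ on the $\delta'$-neighborhood of $R^{-1}S'$. Theorem \ref{thm:rotated}(a), with $(p,q)=(2,2s)$ and $1\le s\le q_*$, gives
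\begin{equation}\label{eq:cover}
N_\delta(S')^{1/s}\lesssim\big(\log(2R/\delta)\big)^C(\delta/R)^{n-n/s-1/(2n)}N_\delta(E).
\end{equation}

For box dimension, take $E=\overline B$ and $s=q_0$, so that the exponent of $\delta/R$ vanishes. The centers of cubes with $r\le4\delta$ have covering number $\lesssim N_\delta(B)$. The remaining radii fall into $O(\log(1/\delta))$ dyadic ranges for small $\delta$. Hence $N_\delta(S)^{1/q_0}\lesssim(\log(1/\delta))^CN_\delta(B)$. The bound $\dim B\ge n-1$ is trivial.

For packing dimension, let $t>\dim_PB$. Cover $B$ by an increasing sequence of compact sets $E_i$ of upper box dimension at most $t$. For dyadic $R$, let $S_{i,R}$ be the set of $x\in S$ having a cube as above with $E=E_i$. These countably many bounded sets cover $S$. By \eqref{eq:cover} with $s=q_*$, for which the exponent of $\delta/R$ is $n-1$, each nonempty $S_{i,R}$ has upper box dimension at most $q_*(t-n+1)$. Thus $\dim_PS\le q_*(t-n+1)$, and we let $t\downarrow\dim_PB$.
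\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. 328 (2018), 801--821.

\bibitem{CT} T. Cover and J. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.

\bibitem{GR} B. Green and I. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, arXiv:1712.02108.

\bibitem{KT} N. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. 6 (1999), 625--630.

\bibitem{Keleti} T. Keleti, \emph{Small union with large set of centers}, arXiv:1701.02762.

\bibitem{KNS} T. Keleti, D. Nagy and P. Shmerkin, \emph{Squares and their centers}, J. Anal. Math. 134 (2018), 643--669.

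\bibitem{Menezes} D. Menezes, \emph{Sharp bounds for discrete cube skeletons}, arXiv:2607.15502.

\bibitem{Olivo} A. Olivo, \emph{Off-diagonal estimates for cube skeleton maximal operators}, Colloq. Math. 167 (2022), 187--196.

\bibitem{OR} A. Olivo and E. Rela, \emph{Weighted estimates for maximal functions associated to skeletons}, arXiv:1903.06208.

\bibitem{OS} A. Olivo and P. Shmerkin, \emph{Maximal operators for cube skeletons}, Ann. Acad. Sci. Fenn. Math. 45 (2020); arXiv:1807.05280.

\bibitem{Stein} E. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{Thornton} R. Thornton, \emph{Cubes and their centers}, Acta Math. Hungar. 152 (2017); arXiv:1502.02187.

\end{thebibliography}

\end{document}
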